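# A direct measurement of the Higgs boson width at an $e^+e^-$ collider

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Questions about the Higgs lifetime

- *How long does the Higgs boson live?*
- *Can a Higgs factory find out without assuming anything about its couplings?*

Branching fractions fix only the ratios of the Higgs couplings. Their absolute scale is set by the total width $\Gamma$. In the Standard Model (SM), $\Gamma=4.1$ MeV, about a hundred times less than the recoil mass resolution of a Higgs factory.

This paper shows that the width can nevertheless be measured directly. Photons of a few MeV are radiated when the Higgs boson is produced and again when it decays. The two waves interfere, and the interference measures the time between them. The method uses only quantum electrodynamics and the fact that the Higgs boson is an isolated neutral resonance of spin zero.

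The main results are the following.

- An explicit estimator of $\Gamma$ is constructed. Its calibration involves no Higgs coupling, cross section or luminosity.
- For $N$ events of the type $e^+e^-\to\nu\bar\nu H$, $H\to\tau^+\tau^-$ at the $ZH$ threshold, its error without photon background is $\Delta\Gamma/\Gamma=13.3/\sqrt N$.
- For the $2.2\times10^6$ Higgs bosons expected at FCC-ee at 240 GeV, tau pairs alone give **7.2% or better**. This follows from analytic inequalities, with estimated photon backgrounds as inputs.
- Including hadronic Higgs decays gives **about 2%**. This figure is an estimate in a simple hadronization model.

These are statistical errors for an ideal detector that records MeV photons. No simulation has been performed. Section 5 gives the losses in a less capable detector.

### 1.2 The present landscape

The ILC Reference Design Report [1] projected a 6.1% determination of the width of a light Higgs boson. Its method infers $\Gamma(H\to VV^*)$ from a production cross section and divides by the branching fraction. The current projection of this kind is 0.78%, at FCC-ee [2,3].

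Production and decay probe the $HVV$ vertex at different momenta, so that method needs a hypothesis connecting them. The usual choices are constant couplings or a truncated effective Lagrangian [4]. Without one, all decay amplitudes can be multiplied by a common factor $\lambda$ at fixed production amplitudes. Every on-shell rate is then unchanged, while $\Gamma\to\lambda^2\Gamma$. The off-shell method at the LHC needs a similar hypothesis [5].

Methods that avoid this extrapolation have so far given only upper limits. The four-lepton line shape gives $\Gamma<330$ MeV [6]. Diphoton interference [7] has been used by ATLAS and CMS, and CMS finds $\Gamma<92$ MeV, with 138 MeV expected [8]. The line-shape study quoted in Ref. [1] has an error of about 50 MeV, for a heavier and broader Higgs boson. A resonance scan could reach the percent level, but it needs a dedicated muon collider [9].

I know of no published direct method that resolves the SM width at an $e^+e^-$ or hadron collider, and that is the advance claimed here. If the coupling hypothesis is granted, the indirect 0.78% remains more precise.

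The use of bremsstrahlung as a clock is due to Eisberg, Yennie and Wilkinson, in nuclear physics [10]. Khoze, Orr, Stirling and Dokshitzer proposed soft radiation as a probe of the top quark and $W$ widths, and obtained the profile function in Eq. (4) below [11]. The general theory of such interference is given in Ref. [12]. The new elements here are the application to the Higgs boson, the estimator based on its zero spin, and the bounds on its accuracy.

## 2 Soft photons in Higgs production and decay

### 2.1 The radiation pattern

Work in the Higgs rest frame, and consider a photon of energy $\omega$ and direction $\mathbf n$. Define the production and decay currents

$$
\mathbf a=\sum_{i\in\text{prod}}\frac{\eta_iQ_i\,\boldsymbol\beta_{i\perp}}{1-\boldsymbol\beta_i\cdot\mathbf n},
\qquad
\mathbf d=\sum_{j\in\text{decay}}\frac{Q_j\,\boldsymbol\beta_{j\perp}}{1-\boldsymbol\beta_j\cdot\mathbf n}.
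\tag{1}
$$

Here $Q$ is the charge, $\boldsymbol\beta_\perp$ is the velocity component transverse to $\mathbf n$, and $\eta=-1$ $(+1)$ for incoming (outgoing) particles. The first sum runs over the beams and the $Z$ decay products, and the second over the Higgs decay products. Tau leptons and long-lived hadrons count as final particles, because they decay far outside the region in which the photon forms.

Take $\omega$ small compared with every relevant scale except $\Gamma$. The soft theorem [13] then attaches a factor $(e/\omega)\,\boldsymbol\epsilon^*\!\cdot\mathbf a$ or $(e/\omega)\,\boldsymbol\epsilon^*\!\cdot\mathbf d$ to each photon. The neutral Higgs line does not radiate.

Let $M_H+\delta$ be the invariant mass of the hard decay products. If a subset $S$ of the photons comes from the decay, the Higgs propagator is off shell by $\delta+\sum_{r\in S}\omega_r$. Summing over subsets, and omitting the factors $e/\omega_r$, gives

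$$
\sum_S\frac{i\prod_{r\notin S}\boldsymbol\epsilon_r^*\!\cdot\mathbf a_r\prod_{r\in S}\boldsymbol\epsilon_r^*\!\cdot\mathbf d_r}
{\delta+\sum_{r\in S}\omega_r+i\Gamma/2}
=\int_0^\infty\!dt\,e^{(i\delta-\Gamma/2)t}\prod_r\boldsymbol\epsilon_r^*\!\cdot\big(\mathbf a_r+e^{i\omega_rt}\mathbf d_r\big).
\tag{2}
$$

The identity follows by expanding the product on the right. All Higgs couplings are contained in a common hard amplitude that multiplies Eq. (2).

An event selection accepts a range of $\delta$ much wider than $\Gamma$, so the squared amplitude is integrated over $\delta$. By Parseval's theorem, this gives an incoherent integral over $t$ with normalized weight $\Gamma e^{-\Gamma t}$.

At fixed $t$, Eq. (2) describes emission by a classical current. Virtual soft photons exponentiate and supply the usual normalization [12,13]. The photons therefore form a Poisson process with intensity

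$$
dn_t=\frac\alpha\pi\,\frac{d\omega}\omega\,\frac{d\Omega}{4\pi}\,\big|\mathbf a+e^{i\omega t}\mathbf d\big|^2 .
\tag{3}
$$

Now average over $t$, using $\int_0^\infty dt\,\Gamma e^{-\Gamma t}\cos\omega t=\Gamma^2/(\Gamma^2+\omega^2)$. With $A=|\mathbf a|$ and $D=|\mathbf d|$, the photon yield per event is

$$
dn=\frac\alpha\pi\,\frac{d\omega}\omega\,\frac{d\Omega}{4\pi}
\Big[A^2+D^2+2c(\omega)\,\mathbf a\cdot\mathbf d+b\Big],
\qquad c(\omega)=\frac{\Gamma^2}{\Gamma^2+\omega^2}.
\tag{4}
$$

The added term $b=b_P+b_D$ describes incoherent photons, such as those from $\pi^0$ decays. It is split into parts associated with the production side and the decay side.

The hard amplitude has cancelled in Eq. (4). At $\omega\sim\Gamma$, the power corrections are of order $\Gamma/\Gamma_Z$ and $\Gamma/\Delta$, where $\Delta\gtrsim1$ GeV is the accepted mass range. Both are a few per mille. Hadronic final states also have corrections governed by the ratio of $\omega$ to the hadronic scale.

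### 2.2 The role of the Higgs spin

A spin-zero particle decays isotropically and independently of its production. Fix $\mathbf n$ and the production side, and rotate the entire decay about $\mathbf n$. This leaves its probability, $D$ and $b_D$ unchanged, and it rotates $\mathbf d$.

The angle between $\mathbf a$ and $\mathbf d$ is therefore uniformly distributed at fixed $A$, $D$ and $b$. Averaging over it gives

$$
\overline{\mathbf a\cdot\mathbf d}=0,\qquad
\overline{(\mathbf a\cdot\mathbf d)^2}=\tfrac12A^2D^2,\qquad
\overline{(\mathbf a\cdot\mathbf d)^3}=0 .
\tag{5}
$$

These relations hold for every decay mode, standard or exotic.

## 3 Determination of the total width

### 3.1 The observable

Choose a reference width $\Gamma_0$, with profile $c_0(\omega)$. Give each photon the weight

$$
w=g(\omega)\,\frac{2\,\mathbf a\cdot\mathbf d}{A^2+D^2+b},
\qquad g=2c_0(1-c_0),
\tag{6}
$$

where the currents are computed from the charged particles of its event. Let $X$ be the sum of the weights in $N$ events. From each event, subtract the mean weight predicted by Eq. (4) at $\Gamma=\Gamma_0$.

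Denote the average over events and photon directions by $\langle\cdot\rangle$, and define

$$
F(\omega)=\left\langle\frac{4(\mathbf a\cdot\mathbf d)^2}{A^2+D^2+b}\right\rangle
=\left\langle\frac{2A^2D^2}{A^2+D^2+b}\right\rangle .
\tag{7}
$$

Equation (4) gives the mean

$$
\mathrm E[X]=N\frac\alpha\pi\int\frac{d\omega}\omega\,g\,F\,(c-c_0).
\tag{8}
$$

The right side increases strictly with $\Gamma$, so equating it to the observed $X$ determines the width. The function $F$ is evaluated on the recorded events, and no theory of Higgs production or decay is needed for it.

An incorrect model of $b$ does not bias the result, provided the same model is used in Eqs. (6) and (7). An error $\delta b$ adds a term proportional to $\langle w\,\delta b\rangle$, which vanishes by the first relation in Eq. (5).

The Poisson variance of $X$ is the expected sum of $w^2$. The interference term contributes to it through $(\mathbf a\cdot\mathbf d)^3$ and averages to zero. Hence

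$$
\operatorname{Var}X=N\frac\alpha\pi\int\frac{d\omega}\omega\,g^2F .
$$

Fluctuations of $t$ add a term of relative order $\alpha F/\pi$, about 2%, which is neglected.

Since $\partial c/\partial\ln\Gamma=2c(1-c)$, the slope of Eq. (8) with respect to $\ln\Gamma$ at $\Gamma_0$ equals this variance. Changing variable with $dc=-2c(1-c)\,d\omega/\omega$ gives the large-sample error:

$$
\boxed{\;I\equiv\left(\frac{\Delta\Gamma}\Gamma\right)^{-2}
=N\frac\alpha\pi\int_0^{c(\omega_0)}2c(1-c)\,F\,dc\;}
\tag{9}
$$

Here $\omega_0$ is the lowest photon energy used. For constant $F$ and $\omega_0\ll\Gamma$, the result is $I=N\alpha F/3\pi$. The relative error is then independent of the width itself, and the mass resolution does not appear.

### 3.2 Tau pairs with an invisible $Z$

Two fast opposite unit charges, moving along $\mathbf n_1$ and $\mathbf n_2$ with opening angle $\chi$, give a current $\mathbf j$ with

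$$
|\mathbf j|^2=\frac{2(1-\cos\chi)}{(1-\mathbf n\cdot\mathbf n_1)(1-\mathbf n\cdot\mathbf n_2)},
\qquad
\int\frac{d\Omega}{4\pi}\,\frac1{|\mathbf j|^2}=\frac16\left(\frac4{1-\cos\chi}-1\right).
\tag{10}
$$

The second relation uses the angular mean $1+\frac13\cos\chi$ of the denominator. Lepton masses matter only in cones covering about $10^{-3}$ of the solid angle, and are neglected.

At the $ZH$ threshold, both the beams and the taus are back to back. Then $A^2=4/\sin^2\theta_1$ and $D^2=4/\sin^2\theta_2$, where $\theta_1$ and $\theta_2$ are the photon angles to the two axes. Their cosines are independent and uniform. For $b=0$, passing to polar coordinates gives

$$
F=8\int_0^1\!\!\int_0^1\frac{dz_1\,dz_2}{2-z_1^2-z_2^2}
=8\int_0^{\pi/4}\!d\phi\,\ln\frac{2\cos^2\phi}{\cos2\phi}=8G ,
$$

where $G=0.916$ is Catalan's constant. Therefore

$$
\frac{\Delta\Gamma}\Gamma=\sqrt{\frac{3\pi}{8G\alpha N}}=\frac{13.3}{\sqrt N}.
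\tag{11}
$$

For general kinematics and backgrounds, define

$$
u=\langle A^{-2}\rangle,\qquad v=\langle D^{-2}\rangle,\qquad
\bar b=\frac{\langle b_P/A^2\rangle}{u}+\frac{\langle b_D/D^2\rangle}{v}.
$$

The quantity averaged in Eq. (7) is $2/[A^{-2}+D^{-2}+b/(A^2D^2)]$. Averages on the decay side depend neither on $\mathbf n$ nor on the production side. Jensen's inequality therefore gives

$$
F\ge\frac2{u+v+uv\,\bar b}.
\tag{12}
$$

For tau pairs, $v=1/6$. For the beams, $1-\cos\chi=2M_H^2/(M_H^2+p_T^2)$, where $p_T$ is the Higgs transverse momentum in the laboratory. Equation (10) then gives

$$
u=\frac16\left(1+\frac{2p_T^2}{M_H^2}\right).
\tag{13}
$$

This applies to Higgs-strahlung and to $WW$ fusion at any energy. For Higgs-strahlung at 240 GeV, $p_T\le51.6$ GeV and $u\le0.224$. At threshold with $b=0$, Eq. (12) gives $F\ge6$, compared with the exact value 7.33.

### 3.3 Tau pairs with a visible $Z$

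Write $\mathbf a=\mathbf a_0+\mathbf h$, where $\mathbf a_0$ comes from the beams and $\mathbf h$ from the $Z$ decay products. A bound on $F$ can be obtained without knowing the size of $\mathbf h$.

For unpolarized beams, the Born distribution of $e^+e^-\to f\bar fH$ is proportional to

$$
(1+\mathcal A_e\mathcal A_f)\,Y_1+(1-\mathcal A_e\mathcal A_f)\,Y_2
\;\ge\;(1-|\mathcal A_e\mathcal A_f|)\,(Y_1+Y_2).
$$

Here $\mathcal A_f$ are the $Z$ asymmetry parameters, $Y_1=(p_{e^-}\!\cdot p_{\bar f})(p_{e^+}\!\cdot p_f)$, and $Y_2$ is obtained from $Y_1$ by exchanging $f$ and $\bar f$.

The distribution $Y_1+Y_2$ has the same normalization as the true one and is symmetric under this exchange. Hadronization conserves charge conjugation, so in that distribution $\mathbf h$ and $-\mathbf h$ are equally likely, with the same $b$.

The function $\varphi(z)=2zD^2/(z+D^2+b)$ is increasing and concave, with $\varphi(0)=0$. It is therefore subadditive, and

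$$
\varphi(|\mathbf a_0+\mathbf h|^2)+\varphi(|\mathbf a_0-\mathbf h|^2)
\ge\varphi(2|\mathbf a_0|^2+2|\mathbf h|^2)\ge\varphi(2|\mathbf a_0|^2).
$$

Dividing by two and applying Jensen's inequality as before gives

$$
F\ge\frac{2\,(1-|\mathcal A_e\mathcal A_f|)}{u+2v+uv\,\bar b},
\tag{14}
$$

with $u$ and $\bar b$ defined from $\mathbf a_0$. The factor $1-|\mathcal A_e\mathcal A_f|$ exceeds 0.97 for charged leptons and 0.85 for quarks.

### 3.4 Hadronic Higgs decays

Equations (8) and (9) also apply to hadronic decays, where $F$ would be computed from the measured tracks. Predicting $F$ in advance requires a model, so the results of this subsection are estimates.

Use the rapidity $y$ and azimuth $\phi$ of the photon about the jet axis, and let $\theta$ be its polar angle. For a neutral set of hadrons, Eq. (1) gives $D\sin\theta=|\nabla_{y,\phi}\Phi|$, with

$$
\Phi=\sum_jQ_j\ln\big[\cosh(y-y_j)-\beta_{Tj}\cos(\phi-\phi_j)\big],
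\qquad \beta_T=\frac{p_T}{\sqrt{m^2+p_T^2}} .
$$

Here $m$ and $p_T$ refer to the hadron.

Assume that the hadron azimuths are independent and uniform. For a hadron at $y_j=0$, put $R^2=\cosh^2y-\beta_T^2$. The variance of its contribution to the gradient is

$$
\frac{2\cosh y}R-1-\frac{(1-\beta_T^2)\cosh y}{R^3}-\frac{\sinh^2y}{R^2}.
$$

Its integral over $y$ is

$$
V=2\ln(1+z^2)-2+\frac{2\arctan z}z,\qquad z=p_T/m .
\tag{15}
$$

A plateau of $\rho$ hadrons per unit rapidity thus gives a mean $D^2$ of at least $4\kappa/\sin^2\theta$, with $\kappa=\rho V/4$. Two prompt charged pions per unit rapidity, with $p_T=0.35$ GeV, give $V=2.9$ and $\kappa\simeq1.5$. I treat every hadronic Higgs decay as one such system, so that $v=1/(6\kappa)=0.111$.

A hadronic $Z$ likewise adds $\kappa$ times the dipole pattern (10) to the mean of $A^2$. Its jets satisfy $1-\cos\chi\ge2/\gamma_Z^2$, where $\gamma_Z=1.476$ in the Higgs frame. The mean in Eq. (10) is then at most 0.56. Convexity gives

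$$
u\le\frac{0.224+0.56\,\kappa}{(1+\kappa)^2}=0.170 .
$$

In this subsection, $u$, $v$ and $\bar b$ are defined from the mean squared currents at fixed jet directions.

Finally, approximate the hadronic fluctuations as isotropic Gaussians. The squared mean length of such a current is at least $\pi/4$ times its mean square. Apply the Cauchy–Schwarz inequality to the average over hadronization:

$$
\mathrm E\,\frac{A^2D^2}{A^2+D^2+b}\ge\frac{(\mathrm EA)^2(\mathrm ED)^2}{\mathrm E(A^2+D^2+b)} .
$$

It follows that Eq. (12) holds in this model with an extra factor $\pi/4$ for each hadronic system.

## 4 Expected accuracies

### 4.1 Photon backgrounds

The backgrounds below affect the error but not the central value. Write $x=\omega/(4.1\text{ MeV})$.

**Neutral pions in jets.** A $\pi^0$ of momentum $p$ gives a flat photon spectrum, $dn/d\omega=2/p$. This spectrum reaches down to $\omega\ll m_\pi$ only if $p\gtrsim m_\pi^2/4\omega$. With at most $\nu$ pions per unit of $\ln p$,

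$$
\frac{dn}{d\ln\omega}\lesssim\frac{8\nu\,\omega^2}{m_\pi^2}.
$$

After averaging over jet directions, this is a constant Lorentz-invariant spectrum, so it also applies in the Higgs frame. A hadronic $Z$ decay contains about 9.6 neutral pions, spread over roughly three units of $\ln p$ [14]. Taking $\nu=4$ gives $\bar b\simeq13x^2$ for each hadronic system.

**Late hadron decays.** Each charged decay product adds about $2\ln2\gamma-2\simeq2$ to the angular mean of $b$, where $\gamma$ is its Lorentz factor in the parent frame. There are about five such particles per $Z$ decay, so I use 10 in Eq. (14). In Section 3.4 the weights in $\bar b$ suppress photons near the jet axes, where most of this radiation lies. There I use 6 per hadronic system.

**Tau decays.** There is about one $\pi^0$ per tau pair. It emits soft photons at an angle $\theta^2\simeq m_\pi^2/(p\omega)$, and so contributes

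$$
\bar b\simeq\frac{3\pi m_\pi^2}{\alpha p^2}=\left(\frac{4.9\text{ GeV}}p\right)^2 .
$$

Typical momenta are 10–20 GeV. I use $\bar b=2$, which leaves room for slower pions and for radiation in the tau decays.

### 4.2 Results at 240 GeV

FCC-ee expects $2.2\times10^6$ Higgs-strahlung events at 240 GeV [3]. I take Higgs branching fractions of 0.063 into tau pairs and 0.90 into states with jets. The $Z$ fractions are 0.20 into neutrinos, 0.067 into electrons or muons, and 0.70 into quarks.

Every bound above has the form $F\ge F_0/(1+rx^2)$, and $x^2=(1-c)/c$ for the SM width. With no photon threshold, Eq. (9) gives $I\ge N\alpha F_0/3\pi$ when $r=0$. For $r>0$, Jensen's inequality with the weight $c^2(1-c)$ gives

$$
I\ge N\frac\alpha\pi F_0\int_0^1\frac{2c^2(1-c)\,dc}{r+(1-r)c}
\ge\frac{N\alpha F_0}{\pi\,(3.6+2.4r)} .
\tag{16}
$$

**Table 1.** Sensitivity by channel. The last two rows use the model of Section 3.4.

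| $Z$ decay | $H$ decay | Events | $\bar b$ | $F_0$ | $r$ | $I$ |
|---|---|---|---|---|---|---|
| $\nu\bar\nu$ | $\tau\tau$ | $2.8\times10^4$ | 2 | 4.30 | 0 | 92 |
| $ee,\ \mu\mu$ | $\tau\tau$ | $9.3\times10^3$ | 2 | 3.07 | 0 | 22 |
| $q\bar q$ | $\tau\tau$ | $9.7\times10^4$ | $12+13x^2$ | 1.69 | 0.48 | 80 |
| $\nu\bar\nu$ | jets | $4.0\times10^5$ | $6+13x^2$ | 3.24 | 0.67 | 570 |
| $q\bar q$ | jets | $1.39\times10^6$ | $12+26x^2$ | 2.43 | 0.97 | 1320 |

The three tau channels sum to $I\ge194$, or $\Delta\Gamma/\Gamma\le7.2\%$. All five channels give 2.2%, which is an absolute error of about 0.09 MeV. Varying $\kappa$ from 1 to 2 moves this estimate from 2.6% to 1.9%.

## 5 Physics and the detectors

Table 1 assumes that all events are identified and all photons are measured. It also assumes that the Higgs frame is known and that prompt charged particles are assigned to the correct side. Existing collider calorimeters reach about 20 MeV [15], so the full sensitivity calls for new instrumentation. I have not shown that such a detector can be built.

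**Energy threshold.** Restricting the integral in Eq. (9) gives Table 2. At 240 GeV, a laboratory threshold of $0.67\,\omega_0$ retains every photon above $\omega_0$ in the Higgs frame.

**Table 2.** Relative error on the SM width for different photon thresholds.

| $\omega_0$ | 0 | 2 MeV | 5 MeV | 10 MeV |
|---|---|---|---|---|
| Tau channels | 7.2% | 7.6% | 13% | 36% |
| All channels (estimate) | 2.2% | 2.4% | 4.9% | 18% |

A much higher threshold still gives an upper limit. Use $g=\omega_0^2/\omega^2$ and $\Gamma_0=0$ in the first two channels of Table 1. Equation (8) and the variance then give the significance

$$
\sqrt{P}\left[1-\frac{\ln(1+\zeta)}\zeta\right],
\qquad \zeta=\frac{\Gamma^2}{\omega_0^2},
\qquad P=\sum\frac{N\alpha F_0}\pi=343 .
$$

It equals 1.645 at $\zeta=0.20$. The expected 95% limit is thus $\Gamma<0.45\,\omega_0$, or 45 MeV for $\omega_0=100$ MeV.

**Energy resolution.** The weight in Eq. (6) is $g=\frac12\operatorname{sech}^2\ln(\omega/\Gamma_0)$. As integrals over $\ln\omega$, $\int g^2=1/3$ and $\int g'^2=4/15$. For constant $F$, Parseval's theorem shows that Gaussian smearing of $\ln\omega$ with width $\sigma$ removes at most a fraction $0.8\sigma^2$ of $I$. A 50% energy resolution therefore raises the error by at most 12%.

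**False photons.** A rate of $n_f$ isotropic false photons per event and per unit of $\ln\omega$ adds $431\,n_f$ to $\bar b$. The bound in the first row of Table 1 is halved at $n_f=0.03$. At $n_f=1$, the estimate for all channels becomes about 8%. The actual rate from showers and beam backgrounds requires simulation.

**Efficiencies.** A uniform photon efficiency multiplies $I$. For constant $F$, a 1% error in that efficiency shifts $\Gamma$ by 1.5%, according to Eq. (8). It can be calibrated with $WW$ and $ZZ$ events, in which MeV photons are fully coherent. Events of these types that pass the Higgs selection contribute to $X$ and must be subtracted.

The projected errors on $\sigma\times\mathrm{BR}$ are about 0.6% for tau pairs and 0.2% for $b\bar b$ [2]. They correspond to background-free samples containing a fifth of the produced events. The same loss here would turn 7.2% and 2.2% into about 16% and 5%.

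**Hadronic effects.** The $\omega(782)$ and $\phi(1020)$ have lifetimes comparable to that of the Higgs boson. Their contribution to the currents must be calibrated, as must wrong track assignments. DELPHI has also reported an excess of photons inside jets at 0.2–1 GeV [16]. If it extends to MeV energies as an incoherent source, it increases $b$ without biasing Eq. (8).

## 6 Impact on Higgs coupling measurements

The recoil method gives absolute branching fractions. A direct value of $\Gamma$ converts each of them into a partial width,

$$
\Gamma(H\to X)=\Gamma\times\mathrm{BR}(H\to X),
$$

with no relation assumed between production and decay.

The fraction $\mathrm{BR}(H\to b\bar b)$ should be known to better than 0.5% [2,3]. For the ideal detector of Table 1, the absolute coupling $g_{Hbb}$ then follows to 3.6% from the tau channels, and to an estimated 1.1% from all channels.

The same measurement gives $\Gamma(H\to ZZ^*)$ and $\Gamma(H\to WW^*)$. Comparing them with the Higgs-strahlung and fusion cross sections tests the hypothesis on which the indirect width determinations rest.
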